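# Distribution function and thermodynamics of a deformed Bose gas to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a gas of $q$-oscillators for real $q>0$, without any decoupling approximation. The distribution function is obtained with a relative error that is exponentially small in $1/|\ln q|$, uniformly over all frequencies. An explicit uniform formula of Bose–Einstein type is also given. The pressure is expanded to all orders in $\ln q$ and is shown to be non-analytic at $q=1$ in every dimension. For photons in three dimensions, the first singular term is a positive multiple of $|\ln q|^3$. For every $q$ we prove the displacement law and give sharp bounds on the Wien and Stefan–Boltzmann constants.

## 1 Introduction

Deformed Bose gases are studied for two reasons. In high energy physics they model radiation on a noncommutative spacetime, such as that proposed for the very early universe. In quantum optics and molecular spectroscopy, the $q$-oscillator [1,2] describes a vibration whose frequency depends on its amplitude. In both settings the thermodynamic functions are integrals over the whole spectrum, so the distribution function is needed at all frequencies.

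The partition function of the $q$-oscillator was plotted, or expanded to low order in $q-1$, in [3–5]. The displacement law is discussed in [6], and strongly deformed gases in [7]. Man'ko, Marmo, Solimeno and Zaccaria [5] observed that the expansion fails at low frequency, and used the classical partition function there. Chaichian, Gonzalez Felipe and Montonen [8] found the pressure to second order in $\ln q$. They noted that their expansion breaks down as the fugacity tends to one, which is its value for photons. Vokos and Zachos [9] warned that low-order expansions could miss non-analytic structure.

Chang and Chen [10] later decoupled the equation of motion of the Green function and obtained an implicit equation for the distribution function. They derived the thermodynamics from it to second order in $q-1$. We know of no treatment that is uniform in the frequency, or that carries the pressure of the photon gas beyond second order.

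In this paper we give such a treatment. Put $\gamma=|\ln q|$ and $x=\hbar\omega/k_BT$. Our first result is that, as $\gamma\to0$, the occupation number satisfies

$$
\bar n=\frac{1+O(\gamma^2)}{\exp\left[\gamma/\nu_1(x\cosh\gamma/\gamma)\right]-1},\qquad
\nu_1(y)=\frac{\int_0^\infty t\,e^{-y\sinh t}dt}{\int_0^\infty e^{-y\sinh t}dt},\tag{1}
$$

uniformly in $0<x<\infty$. A refined formula has uniform relative error $O(e^{-2/\gamma})$.

Our second result is the complete asymptotic expansion of the pressure in every dimension. For the Stefan–Boltzmann constant it begins

$$
R\equiv\frac{\sigma_q}{\sigma_1}=1-\frac{45}{2\pi^2}\gamma^2+c_3\gamma^3+\left(\frac1{20}+\frac{15}{2\pi^2}-\frac{297}{8\pi^4}\right)\gamma^4+O(\gamma^5),\tag{2}
$$

where $c_3>0$ is an explicit integral. The $\gamma^2$ term is that of [8]. The cubic term is singular at $q=1$, which confirms the expectation of [9].

Our third result holds for every $q\ne1$. The spectrum has exactly one absolute maximum $x_m$, and

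$$
\frac78<R\cosh^3\gamma<1,\qquad 2.821\ldots<x_m\cosh\gamma<3.131\ldots.\tag{3}
$$

Both quantities are strictly monotone in $\gamma$, and all four bounds are best possible.

Section 2 defines the gas. Section 3 treats the distribution function, and Section 4 the thermodynamics and the radiation laws. Section 5 contains concluding remarks.

## 2 A deformed Bose gas system

As in [10], each mode has the Hamiltonian

$$
\hat H=\frac{\hbar\omega}{2}\left([\hat N]_q+[\hat N+1]_q\right),\qquad [n]_q=\frac{q^n-q^{-n}}{q-q^{-1}}.
$$

It is invariant under $q\to1/q$. After subtracting the zero-point energy, its levels are $\hbar\omega e_n$, where

$$
e_n=\sum_{j=1}^n\cosh j\gamma=\frac{\sinh\gamma(n+\frac12)}{\lambda}-\frac12,\qquad\lambda=2\sinh\frac\gamma2.\tag{4}
$$

The Gibbs state is described by

$$
Z=\sum_{n\ge0}e^{-xe_n},\qquad p_n=\frac{e^{-xe_n}}Z,\qquad \bar n=\sum_n np_n,\qquad \bar e=\sum_n e_np_n .
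$$

We use the notation

$$
b(x)=\frac1{e^x-1},\qquad y=\frac x\lambda,\qquad s=x\cosh\gamma,\qquad a_n=\frac{e_n}{\cosh\gamma},\qquad\bar a=\frac{\bar e}{\cosh\gamma}.
$$

Thus $xe_n=sa_n$ and $a_1=1$. The gaps $\Delta_j=a_j-a_{j-1}$ are increasing and at least $1$.

For all $x,\gamma>0$ we have

$$
\frac1{e^s+1}<\bar n\le\bar a\le\frac1{e^s-1}.\tag{5}
$$

The first inequality follows from $\bar n\ge1-1/Z$ and $Z>1+e^{-s}$, and the second from $a_n\ge n$. For the third, the increasing gaps give $\sum_{n\ge j}p_n\le p_{j-1}b(s\Delta_j)$. Since $\Delta\, b(s\Delta)$ decreases with $\Delta$,

$$
\bar a=\sum_{j\ge1}\Delta_j\sum_{n\ge j}p_n\le\sum_{j\ge1}p_{j-1}\Delta_j\,b(s\Delta_j)\le b(s).
$$

Below, $C$ and the constants in $O(\cdot)$ are independent of $x$, $n$ and sufficiently small $\gamma$, unless we say that $q$ is fixed. They may depend on the order of an expansion and on the dimension.

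## 3 Distribution function

The ordinary annihilation operator evolves by $\hat a(t)|n\rangle=\sqrt n\,e^{-i\omega t\cosh n\gamma}|n-1\rangle$. The retarded Green function is therefore

$$
G_R(E)=\hbar\sum_{n\ge1}\frac{n(p_{n-1}-p_n)}{E-\hbar\omega\cosh n\gamma+i0}.
$$

The decoupling of [10] replaces these poles by a single one, and leads to

$$
n_{\rm CC}=b\big(x\cosh\gamma(n_{\rm CC}+1)\big).\tag{6}
$$

We keep all the levels and sum over them directly.

**Summation over the levels.** Let $g_0=1$, $g_1=t$, $g_2=\sinh t$ and $t_n=\gamma(n+\frac12)$. Define

$$
Z_i=\gamma\sum_{n\ge0}g_i(t_n)e^{-y\sinh t_n},\qquad L_i(y)=\int_0^\infty g_i(t)e^{-y\sinh t}dt,\qquad \nu_i=\frac{L_i}{L_0}.
$$

The function $L_0$ is the classical partition function of [5]. By (4),

$$
Z=\frac{e^{x/2}Z_0}{\gamma},\qquad \bar n+\frac12=\frac{Z_1}{\gamma Z_0},\qquad \bar e+\frac12=\frac{Z_2}{\lambda Z_0}.\tag{7}
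$$

The substitution $v=\sinh t$ gives $L_i=\int_0^\infty e^{-yv}w_i(v)dv$, where $w_i=g_i/\sqrt{1+v^2}$. The functions $w_0$, $w_1/v$ and $w_2/v$ decrease. Hence

$$
L_i\ \text{ decreases with } y,\qquad yL_0,\ y^2L_1,\ y^2L_2\ \text{ increase with } y.\tag{8}
$$

In particular $\nu_1<\nu_2=-L_0'/L_0\le1/y$. Also $L_0\ge1/(1+y)$, because $w_0\ge e^{-v}$.

As $y\to\infty$, Watson's lemma gives expansions in even powers,

$$
yL_0\sim1-\frac1{y^2}+\frac9{y^4}-\frac{225}{y^6}+\cdots,\quad y^2L_1\sim1-\frac4{y^2}+\cdots,\quad y^2L_2\sim1-\frac3{y^2}+\cdots.\tag{9}
$$

As $y\to0$, we have $L_0\sim\ln(1/y)$, $L_1\sim\frac12\ln^2(1/y)$ and $L_2\sim1/y$. Consequently, on the whole half-line $y>0$ and for $i=1,2$,

$$
\frac y{L_0}=y^2+O(1),\qquad\frac1{L_i}=y^2+O(1),\qquad\frac1{\nu_i^2}=y^2+O(1).\tag{10}
$$

We now apply the Abel–Plana method [11] in a strip of finite width. Put $f(t)=g_i(t)e^{-y\sinh t}$ and $h(t)=(1+e^{-2\pi it/\gamma})^{-1}$. The function $h$ has residue $\gamma/2\pi i$ at each $t_n$, and $f$ decays in the half-strip $\operatorname{Re}t\ge0$, $|\operatorname{Im}t|\le\pi/3$. Integrate $fh$ around this half-strip, and use $h(t)=1-\overline{h(\bar t)}$ on the lower half of the boundary. The result is

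$$
Z_i=L_i-2\operatorname{Re}\int_{\mathcal C}f(t)h(t)\,dt,
$$

where $\mathcal C$ runs from $0$ to $i\pi/3$ and then to $\infty+i\pi/3$. Keeping the vertical part of $\mathcal C$, define

$$
T_0=L_0-2\int_0^{\pi/3}\frac{\sin(y\sin\tau)}{e^{2\pi\tau/\gamma}+1}d\tau,\qquad
T_i=L_i+2\int_0^{\pi/3}\frac{\tilde g_i(\tau)\cos(y\sin\tau)}{e^{2\pi\tau/\gamma}+1}d\tau,\tag{11}
$$

with $\tilde g_1=\tau$ and $\tilde g_2=\sin\tau$.

On the horizontal part, $|h|\le\eta\equiv(e^{2\pi^2/3\gamma}-1)^{-1}$ and $|e^{-y\sinh(t+i\pi/3)}|=e^{-(y/2)\sinh t}$. Moreover $|g_i(t+i\pi/3)|\le g_i(t)+\pi/3$ for $i=1,2$. By (8), $L_0(y/2)\le2L_0(y)$ and $L_i(y/2)\le4L_i(y)$. Therefore, for all $x,\gamma>0$,

$$
|Z_0-T_0|\le4\eta L_0,\qquad|Z_i-T_i|\le\eta(8L_i+5L_0)\quad(i=1,2).\tag{12}
$$

To turn these into relative errors, note that $|T_0-L_0|\le C\gamma$ and $|T_i-L_i|\le C\gamma^2$. The definition of $Z_i$ gives $Z_0\ge\gamma e^{-x/2}$ and $Z_i\ge\gamma Z_0/2$. Together with (12), these imply $L_0\le Ce^{x/2}Z_0$, and then $L_i\le Ce^{x/2}Z_i$. Hence

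$$
T_i=Z_i\left(1+O(\eta e^{x/2}/\gamma)\right)\qquad(i=0,1,2).\tag{13}
$$

For $x\le2/\gamma$, (5) shows that $(\bar n+\frac12)/\bar n$ and $(\bar e+\frac12)/\bar e$ are at most $Ce^x$. Replacing $Z_i$ by $T_i$ in (7) thus changes $\bar n$ and $\bar e$ by a relative amount $O(\eta e^{3/\gamma}/\gamma)$. This is $O(e^{-2/\gamma})$, since $2\pi^2/3>5$. For $x>2/\gamma$, the outer members of (5) have ratio $1+O(e^{-2/\gamma})$. We have proved that, uniformly in $x$,

$$
(\bar n,\ \bar e)=\left(1+O(e^{-2/\gamma})\right)\times
\begin{cases}
\left(\dfrac{T_1}{\gamma T_0}-\dfrac12,\ \ \dfrac{T_2}{\lambda T_0}-\dfrac12\right),& x\le2/\gamma,\\[3mm]
\big(b(s),\ \ b(s)\cosh\gamma\big),& x>2/\gamma,
\end{cases}\tag{14}
$$

the estimate applying to each component.

**A formula of Bose–Einstein type.** Put $X_i=\gamma/\nu_i(s/\gamma)$ for $i=1,2$. Then $X_i\ge s$, and (10) gives $X_i^2=s^2+O(\gamma^2)$.

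First let $x\le1$. In (11), set $\tau=\gamma u$ and use $y\sin\gamma u=xu+O(x\gamma^2(u+u^3))$. The standard integral

$$
2\int_0^\infty\frac{\sin xu}{e^{2\pi u}+1}du=\frac1x-\frac1{2\sinh(x/2)}
$$

and its derivative give

$$
T_0=L_0+\gamma x\left[r_0+O(\gamma^2)\right],\qquad T_i=L_i+\gamma^2\left[r_1+O(\gamma^2)\right].
$$

Here $r_0$ and $r_1$ are the bounded functions defined by

$$
1+x^2r_0=\frac{x}{2\sinh(x/2)},\qquad1+x^2r_1=\frac{x^2\cosh(x/2)}{4\sinh^2(x/2)}.
$$

By (10), both $\gamma x/L_0$ and $\gamma^2/L_i$ equal $x^2+O(\gamma^2)$. With (13), we obtain

$$
\frac{Z_i}{\gamma Z_0}=\frac{\nu_i(y)}\gamma\,\frac x2\coth\frac x2\,\left(1+O(\gamma^2)\right).
$$

Since $s/\gamma=y(1+O(\gamma^2))$, (8) gives $\nu_i(y)/\gamma=X_i^{-1}(1+O(\gamma^2))$. The function $\frac x2\coth\frac x2$ is smooth in $x^2$, so we may replace $x$ by $X_i$ in it. The right side is therefore $(b(X_i)+\frac12)(1+O(\gamma^2))$. As $b(X_i)$ is bounded away from zero, subtracting $\frac12$ preserves the relative error.

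Now let $x\ge1$, and let $F(a)$ be $e^{-sa}$ or $ae^{-sa}$. For $n\ge2$,

$$
0\le F(n)-F(a_n)\le s\gamma^2n^3F(n).
$$

If $\gamma n\le1$, this follows from $0\le a_n-n\le\gamma^2n^3$. If $\gamma n>1$, it is trivial. Summing over $n$ shows that $Z$, $Z\bar n$ and $Z\bar a$ differ from their Bose values at $s$ by $O(\gamma^2se^{-2s})$. Hence $\bar n$ and $\bar e$ equal $b(s)(1+O(\gamma^2))$. So does $b(X_i)$, because $X_i=s+O(\gamma^2)$.

Combining the two ranges gives, uniformly in $x>0$,

$$
\bar n=\frac{1+O(\gamma^2)}{e^{X_1}-1},\qquad\bar e=\frac{1+O(\gamma^2)}{e^{X_2}-1}.\tag{15}
$$

This proves (1).

**Comparison with the decoupled equation.** Fix $q\neq1$ and let $x\to0$. Each sum $Z_i$ differs from $L_i$ by at most $\gamma$ times the total variation of its integrand. Thus $Z_0=L_0+O(1)$ and $Z_1=L_1+O(\ln(1/x))$, and

$$
\bar n\sim\frac{\ln(1/x)}{2\gamma}.
$$

Equation (6) gives $xn_{\rm CC}\cosh\gamma(n_{\rm CC}+1)\to1$, so $n_{\rm CC}\sim\gamma^{-1}\ln(1/x)$. The decoupled distribution is therefore too large by a factor of $2$ at low frequency, however close $q$ is to $1$.

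## 4 Thermodynamic properties

For photons with two polarizations and $\omega=c|\mathbf k|$, the thermodynamic limit gives

$$
\ln\Xi=\frac V{\pi^2}\left(\frac{k_BT}{\hbar c}\right)^3I_3,\qquad I_d=\int_0^\infty x^{d-1}\ln Z\,dx.
$$

We allow any $d>0$. This covers a dispersion law $\omega\propto|\mathbf k|^p$ in $D$ dimensions at zero chemical potential, with $d=D/p$. As in [8], we take the trace over the modes directly. The modified density of levels introduced in [10] does not enter.

With $R=45I_3/\pi^4$, the pressure, free energy, energy, entropy and specific heat are

$$
P=\frac{\pi^2(k_BT)^4}{45\hbar^3c^3}R,\qquad F=-PV,\qquad E=3PV,\qquad S=\frac{4PV}T,\qquad C_V=\frac{12PV}T.
$$

The flux $cE/4V$ is $\sigma_1RT^4$, and the adiabats are $PV^{4/3}=\text{const}$. It remains to determine $I_d$.

**High frequencies.** Put $z=(\gamma n)^2$ and write $e_n-n=nD_n(z)$, where

$$
D_n(z)=\frac1n\sum_{j=1}^n\left(\cosh\frac{j\sqrt z}n-1\right)\ge0.
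$$

Each derivative of $D_n$ is bounded on $[0,1]$, uniformly in $n$. The $k$th derivative of $e^{-nxD_n}$ is therefore at most $C(1+nx)^k$ in absolute value there. Its Taylor polynomial of degree $m-1$ has error at most $Cz^m(1+nx)^m$. The same bound holds for $z>1$, since it then dominates both the function and each term of the polynomial.

Average this expansion with the Bose weights $(1-e^{-x})e^{-nx}$, denoted by $\langle\cdot\rangle_0$. For $k\ge1$,

$$
\left\langle z^k(1+nx)^k\right\rangle_0\le C(\gamma/x)^{2k}(1-e^{-x})\sum_{n\ge1}e^{-nx/2}\le C(\gamma/x)^{2k}e^{-x/2}.
$$

Taking the logarithm gives, for sufficiently small $\gamma/x$,

$$
\ln Z=\sum_{k<m}\gamma^{2k}\phi_k(x)+O\left((\gamma/x)^{2m}e^{-x/2}\right).\tag{16}
$$

Here $\phi_0=-\ln(1-e^{-x})$. For $k\ge1$, $\phi_k$ is the coefficient of $\gamma^{2k}$ in the formal series

$$
\ln\Big\langle\exp\Big(-x\sum_{l\ge1}\gamma^{2l}v_l(n)\Big)\Big\rangle_0,\qquad v_l(n)=\frac1{(2l)!}\sum_{j=1}^nj^{2l}.
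$$

Each $v_l$ is a rational polynomial that is odd in $n+\frac12$ and vanishes at $n=0$. Also

$$
\langle n(n-1)\cdots(n-l+1)\rangle_0=l!\,b^l,\qquad \langle(n+\tfrac12)^l\rangle_0=\sinh\tfrac x2\,(-\partial_x)^l\big(\sinh\tfrac x2\big)^{-1}.
$$

It follows that $\phi_k$ is a finite sum of terms $x^r\Phi(b)$, each even in $x$, where $\Phi$ is a rational polynomial with $\Phi(0)=0$. Such polynomials are spanned by $b_l=(-\partial_x)^lb=\sum_{j\ge1}j^le^{-jx}$. Since $b+\frac12$ is odd in $x$, we obtain a finite sum

$$
\phi_k=\sum_{r,l\ge1,\ r+l\text{ odd}}\alpha_{krl}\,x^rb_l(x),\qquad\alpha_{krl}\in\mathbb Q.\tag{17}
$$

For the first two orders we use $\langle\sum_{j\le n}j^l\rangle_0=b_l$ and

$$
\operatorname{Var}_0\Big(\sum_{j\le n}j^2\Big)=\sum_{i,j\ge1}i^2j^2\left(e^{-x\max(i,j)}-e^{-x(i+j)}\right)=\frac{2b_5+b_3}3-\frac{b_5-b_1}{30}.
$$

They give

$$
\phi_1=-\frac x2b_2,\qquad\phi_2=-\frac x{24}b_4+\frac{x^2}{240}(19b_5+10b_3+b_1).\tag{18}
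$$

As $x\to0$, $\phi_2\sim17/(2x^4)$. Integrating (16) term by term would therefore give an infinite $\gamma^4$ term for $d=3$. The low frequencies must be treated separately.

**Low frequencies.** Expand $\sin(y\sin\tau)$ in (11) in powers of $\tau$. The coefficient of $\tau^{2j-1}$ is an odd polynomial in $y$ of degree $2j-1$. The $k$th derivative in $\tau$ is bounded by $C(1+y)^k$. Extending the integrals of the individual terms to infinity causes only exponentially small errors. Using (12) and $1\le(1+y)L_0$, we find

$$
\frac{Z_0}{L_0}=1+\sum_{1\le j<m}\gamma^{2j}\frac{P_j(y)}{L_0(y)}+O\left(\gamma^{2m}(1+y)^{2m}\right).
$$

Here $P_j$ is an odd polynomial of degree $2j-1$, and $P_1=-y/24$. By (7), for sufficiently small $\gamma+x$,

$$
\ln Z=\frac x2-\ln x+\ln\frac\lambda\gamma+\sum_{j<m}\gamma^{2j}\psi_j(y)+O\left((\gamma+x)^{2m}\right).\tag{19}
$$

The coefficients are $\psi_0=\ln(yL_0)$ and, for $j\ge1$, the coefficients of $\gamma^{2j}$ in $\ln(1+\sum_i\gamma^{2i}P_i/L_0)$. Each $y^{d-1}\psi_j$ is integrable at $0$. By (9), each $\psi_j$ has an asymptotic expansion in even powers of $y$ at infinity.

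**The complete expansion.** We join (16) and (19) by the splitting method familiar from singular asymptotics [12]. Define $A_k$, $B_j$, $\ell_k'$ and $\ell_j$ by

$$
\int_\Lambda^\infty x^{d-1}\phi_k\,dx\sim A_k-\ell_k'\ln\Lambda+\cdots\quad(\Lambda\to0),
$$

$$
\int_0^Yy^{d-1}\psi_j\,dy\sim B_j+\ell_j\ln Y+\cdots\quad(Y\to\infty).
$$

The dots denote nonzero powers of the cutoff, possibly multiplied by its logarithm. Thus $A_k$ and $B_j$ are Hadamard finite parts. The number $\ell_j$ is the coefficient of $y^{-d}$ in $\psi_j$, and it vanishes unless $d$ is an even integer.

Split $I_d$ at $\Lambda=\kappa\sqrt\gamma$, with $1\le\kappa\le2$. Use (19) below $\Lambda$ and (16) above it. Both remainders integrate to $O(\gamma^m)$. Expanding the remaining integrals far enough, with $Y=\Lambda/\lambda$, gives

$$
I_d=\sum_{k<m}A_k\gamma^{2k}+\lambda^d\sum_{j<m}\gamma^{2j}(B_j-\ell_j\ln\lambda)+W(\gamma)\ln\Lambda+\Sigma+O(\gamma^m),
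$$

uniformly in $\kappa$. Here $W=\lambda^d\sum_{j<m}\ell_j\gamma^{2j}-\sum_{k<m}\ell_k'\gamma^{2k}$. The term $\Sigma$ is a linear combination, with $\gamma$-dependent coefficients, of a fixed finite set of functions $\kappa^\rho$ and $\kappa^\rho\ln\kappa$ with $\rho\ne0$.

These functions, together with $1$ and $\ln\kappa$, are linearly independent on $[1,2]$. Each of their coefficients can therefore be extracted by a fixed finite linear combination of values of $\kappa$. Since $I_d$ does not depend on $\kappa$, extracting the coefficient of $\ln\kappa$ gives $W=O(\gamma^m)$. Extracting the constant term then removes $\Sigma$ and leaves an error $O(\gamma^m\ln\gamma)$. As $m$ is arbitrary, we obtain for every $d>0$ the asymptotic expansion

$$
I_d\sim\sum_{k\ge0}A_k\gamma^{2k}+\lambda^d\sum_{j\ge0}(B_j-\ell_j\ln\lambda)\gamma^{2j}.\tag{20}
$$

If $d$ is not an even integer, $A_k$ is the analytic continuation of the Mellin transform of $\phi_k$. By (17),

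$$
A_0=\Gamma(d)\zeta(d+1),\qquad A_k=\sum_{r,l}\alpha_{krl}\,\Gamma(d+r)\,\zeta(d+r-l).\tag{21}
$$

For $d=3$ every argument of $\zeta$ is even. Hence every $A_k$ is a polynomial in $\pi^2$ with rational coefficients. In particular, (18) gives

$$
A_0=\frac{\pi^4}{45},\qquad A_1=-\frac{\pi^2}2,\qquad A_2=-\frac{33}{40}+\frac{\pi^2}6+\frac{\pi^4}{900}.\tag{22}
$$

**The singular term.** We show that the second series in (20) has a nonzero leading term for every $d$. The cosine transform $(1+v^2)^{-1/2}=\frac2\pi\int_0^\infty K_0(u)\cos uv\,du$ gives

$$
yL_0(y)=\frac2\pi\int_0^\infty\frac{y^2}{y^2+u^2}K_0(u)\,du,
$$

where $K_0$ is the modified Bessel function.

We use the exponential representation of complete Bernstein functions [13, Ch. 6]. It states that if $f(z)=\int_0^\infty z(z+t)^{-1}d\mu(t)$, with $\mu$ a nonzero finite positive measure, then

$$
\ln f(z)=\text{const}+\frac1\pi\int_0^\infty\left(\frac t{1+t^2}-\frac1{z+t}\right)\arg f(-t+i0)\,dt,
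$$

where $0\le\arg f\le\pi$. We apply it with $z=y^2$.

Deforming the path in $L_0$ to run from $0$ to $-i\pi/2$ and then to $\infty-i\pi/2$ gives the boundary value

$$
L_0(iu+0)=K_0(u)-iM(u),\qquad M(u)=\int_0^{\pi/2}e^{-u\sin\alpha}d\alpha.
$$

The argument of $yL_0$ at $y=iu+0$ is therefore

$$
\vartheta(u)=\arctan\frac{K_0(u)}{M(u)}.
$$

It is strictly positive and decays exponentially. The limit $yL_0\to1$ at infinity fixes the constant, and we find

$$
\psi_0(y)=-\frac2\pi\int_0^\infty\frac{u\,\vartheta(u)}{u^2+y^2}du.\tag{23}
$$

For $2p<d<2p+2$, with $p\ge0$ an integer, taking the finite part replaces $(u^2+y^2)^{-1}$ by $(-u^2/y^2)^p(u^2+y^2)^{-1}$. The resulting integrand has one sign, so the integrals can be interchanged. The integral over $y$ is $\pi u^{d-2}/(2\sin(\pi d/2))$. For even $d$, we read off $\ell_0$ directly from (23). Thus

$$
\begin{aligned}
B_0&=-\frac1{\sin(\pi d/2)}\int_0^\infty u^{d-1}\vartheta\,du&&(d\notin2\mathbb N),\\
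\ell_0&=(-1)^{d/2}\,\frac2\pi\int_0^\infty u^{d-1}\vartheta\,du&&(d\in2\mathbb N).
\end{aligned}\tag{24}
$$

Neither expression can vanish. The pressure therefore contains a term $|\ln q|^d$ or, for even $d$, a term $(\ln q)^d\ln|\ln q|$. It is non-analytic at $q=1$ in every dimension.

For $d=3$, equations (20), (22) and (24) prove (2), with

$$
c_3=\frac{45}{\pi^4}\int_0^\infty u^2\arctan\frac{K_0(u)}{M(u)}\,du.\tag{25}
$$

In particular, $\sigma_q$ is not three times differentiable at $q=1$.

The size of $c_3$ follows from (9), which gives $\psi_0\sim-y^{-2}+\frac{17}2y^{-4}-\frac{649}3y^{-6}$. By (23), $\frac2\pi u\vartheta\,du$ is a probability measure with second moment $17/2$ and fourth moment $649/3$. Hölder's inequality places its mean between $(17/2)^{3/2}(649/3)^{-1/2}$ and $(17/2)^{1/2}$. Hence $1.22<c_3<2.12$.

**Particle number.** The density is proportional to $N_d=\int_0^\infty x^{d-1}\bar n\,dx$. By (15),

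$$
N_d=(1+O(\gamma^2))\int_0^\infty s^{d-1}b(X_1)\,ds.
$$

Since $|b'(s)|\le s^{-2}$, we have $0\le b(s)-b(X_1)\le1/s-1/X_1$. For $1<d<3$, substitute $s=\gamma z$ and apply dominated convergence. This gives

$$
N_d=\Gamma(d)\zeta(d)-\gamma^{d-1}\int_0^\infty z^{d-1}\left(\frac1z-\nu_1(z)\right)dz+o(\gamma^{d-1}).\tag{26}
$$

The integral is positive and finite. The case $d=3/2$ describes massive bosons in three dimensions, whose condensation was left open in [8]. The critical temperature defined by Einstein's saturation criterion rises by a relative amount asymptotically proportional to $|\ln q|^{1/2}$.

For $d=3$, the range $s\le\gamma$ contributes $O(\gamma^2)$. For $s\ge\gamma$, (9) gives $X_1=s+3\gamma^2/s+O(\gamma^4/s^3)$, so

$$
b(X_1)-b(s)=3\gamma^2b'(s)/s+O(\gamma^4/s^5).
$$

Integration yields the photon number,

$$
N_3=2\zeta(3)-3\gamma^2\ln(1/\gamma)+O(\gamma^2).\tag{27}
$$

**The Stefan–Boltzmann law for arbitrary $q$.** From now on $\gamma$ need not be small. For $j\ge2$, the ratio $\cosh j\gamma/\cosh\gamma$ has logarithmic derivative $j\tanh j\gamma-\tanh\gamma>0$. Thus each $a_n$ with $n\ge2$ increases strictly from $n$ to $\infty$ as $\gamma$ goes from $0$ to $\infty$.

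At fixed $s$, $Z$ therefore decreases strictly from $(1-e^{-s})^{-1}$ to $1+e^{-s}$. By dominated convergence,

$$
R\cosh^3\gamma=\frac{45}{\pi^4}\int_0^\infty s^2\ln Z\,ds
$$

decreases strictly from $1$ to $7/8$. This proves the first part of (3). At $q=1.4$, the largest value plotted in [10], it gives $0.74<R<0.85$. The formula of [10] gives $0.52$.

**Planck's formula and the displacement law.** The energy density per unit mode frequency is

$$
u(\omega,T)=\frac{\hbar\omega^3}{\pi^2c^3}\,\bar e(x).
$$

Equations (14) and (15) give it uniformly in $\omega$. At fixed $q$ and $T$, it is proportional to $U(s)=s^3\bar a$.

Put $M_k=\sum_na_n^ke^{-sa_n}$ and $r=M_2/M_1\ge1$. Then $\bar a=M_1/M_0$ and

$$
U'=s^2\bar a\,(3-Q),\qquad Q=s(r-\bar a).
$$

We examine four ranges of $s$, writing $w=e^{-s}$.

*The range $s\le2$.* By (5), $U(s)\le8/(e^2-1)<1.26$, whereas $U(3)>27/(e^3+1)>1.28$. An absolute maximum cannot lie in this range.

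*The range $2\le s\le2.4$.* For $s\ge2$, the function $a(a-1)e^{-sa}$ decreases on $a\ge2$. Since $M_1\ge w$,

$$
r-1\le\varrho(s)\equiv\sum_{n\ge2}n(n-1)w^{n-1}=\frac{2w}{(1-w)^3}.
$$

The function $s(1+\varrho)$ is convex for $s\ge2$. It is below $2.84$ at $s=2$ and below $2.98$ at $s=2.4$. Hence $Q<3$ throughout this range.

*The range $s\ge2.4$.* Here $r+\bar a\le1+\varrho(2.4)+b(2.4)<1.35$. Differentiation with respect to one level gives

$$
\frac{M_1e^{sa_n}}s\,\frac{\partial Q}{\partial a_n}=a_n-(sa_n-1)(a_n-r-\bar a)-s\bar a^2.
$$

For $n\ge2$ we have $sa_n-1\ge1.9a_n$ and $a_n-r-\bar a>0.65$, so the right side is negative. Thus $Q$ decreases strictly with $\gamma$, between its Bose and Fermi limits:

$$
\frac s{1+e^{-s}}<Q<\frac s{1-e^{-s}}.
$$

Let $s_B=2.821\ldots$ and $s_F=3.131\ldots$ be the positive roots of $s=3(1-e^{-s})$ and $s=3(1+e^{-s})$. We conclude that $Q<3$ on $[2,s_B]$ and $Q>3$ on $[s_F,\infty)$.

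*The range $s\ge2.8$.* We have

$$
Q'=(r-\bar a)(1+s\bar a)-s\left(\frac{M_3}{M_1}-r^2\right).
$$

The first term is at least $1-b(2.8)>0.9$. The last bracket is the variance of $a_n$ under the weights $a_ne^{-sa_n}/M_1$, so it is at most the mean of $(a_n-1)^2$. The function $a(a-1)^2e^{-sa}$ decreases on $a\ge2$. Therefore

$$
s\left(\frac{M_3}{M_1}-r^2\right)\le s\sum_{n\ge2}n(n-1)^2w^{n-1}=\frac{2sw(1+2w)}{(1-w)^4}<0.5.
$$

The last expression decreases with $s$, so it suffices to check the final inequality at $s=2.8$. Hence $Q'>0$.

It follows that $Q=3$ has exactly one root $s_m$ in $s\ge2$, and that this root is the unique absolute maximum of $U$. Since $Q$ increases with $s$ and decreases with $\gamma$ there, $s_m$ increases strictly with $\gamma$. Its limits are $s_B$ and $s_F$. We have proved the displacement law

$$
\hbar\omega_m=\frac{s_m(\gamma)}{\cosh\gamma}\,k_BT,\qquad s_B<s_m(\gamma)<s_F,\tag{28}
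$$

which completes the proof of (3). The value $x_m\approx2.8$ reported in [10] is a good approximation near $q=1$, but $x_m\to0$ as $q\to\infty$.

The restriction to the absolute maximum is necessary. Let $q\ge165$. From (4),

$$
e_{j+1}-qe_j=\tfrac12\left(q-1+q^{-j}+q^{-j-1}\right)>0.
$$

Take $s=4/a_n$ and put $z_j=sa_j$. Then $\sum_{j<n}z_j\le4/(q-1)$, and

$$
s^2M_2-3sM_1=\sum_jz_j(z_j-3)e^{-z_j}\ge4e^{-4}-\frac{12}{q-1}>0.
$$

As $n\to\infty$, $sM_1$ stays bounded and $M_0\to\infty$. Since $sM_1(Q-3)=s^2M_2-3sM_1-(sM_1)^2/M_0$, we have $U'<0$ at these points for all large $n$. But $U>0$ and $U(0+)=0$. The spectrum therefore has infinitely many secondary maxima, accumulating at zero frequency.

## 5 Concluding remarks

We have obtained the distribution function of the deformed Bose gas uniformly in the frequency, together with the complete expansion of its pressure about $q=1$. Modes with $\hbar\omega\lesssim k_BT|\ln q|$ are strongly nonlinear, however small the deformation is. They produce the $|\ln q|^3$ term in the Stefan–Boltzmann constant and the logarithm in the photon number. The mechanism resembles the one behind the cubic plasmon term in the pressure of a hot gauge theory [14].

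At finite deformation, the natural unit of energy is the first gap $\hbar\omega\cosh\gamma$. In this unit, the Stefan–Boltzmann and Wien constants move monotonically from their Bose values to their Fermi values.

The series (20) has been proved to be asymptotic, and we make no claim about its convergence. All results assume real $q>0$. For $q\neq1$ on the unit circle, the spectrum is bounded and a different analysis is required.

## References

[1] L. C. Biedenharn, J. Phys. A **22** (1989) L873.

[2] A. J. Macfarlane, J. Phys. A **22** (1989) 4581.

[3] M. A. Martín-Delgado, J. Phys. A **24** (1991) L1285.

[4] P. Nešković and B. Urošević, Int. J. Mod. Phys. A **7** (1992) 3379.

[5] V. I. Man'ko, G. Marmo, S. Solimeno and F. Zaccaria, Int. J. Mod. Phys. A **8** (1993) 3577, hep-th/9212121.

[6] P. Babinec, Acta Phys. Pol. A **82** (1992) 957.

[7] M. R-Monteiro, I. Roditi and L. M. C. S. Rodrigues, Mod. Phys. Lett. B **7** (1993) 1897; Phys. Lett. A **188** (1994) 11.

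[8] M. Chaichian, R. Gonzalez Felipe and C. Montonen, J. Phys. A **26** (1993) 4017, hep-th/9304111, Eq. (5.19).

[9] S. Vokos and C. Zachos, *Thermodynamic q-distributions that aren't*, hep-th/9305067.

[10] Z. Chang and S.-X. Chen, *Thermodynamics of a deformed Bose gas*, cond-mat/0205208.

[11] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[12] J. Brüning and R. Seeley, Adv. Math. **58** (1985) 133.

[13] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed., de Gruyter, 2012.

[14] J. I. Kapusta, Nucl. Phys. B **148** (1979) 461.
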